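# A short proof of the Opdam–Solleveld comparison theorem for affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opdam and Solleveld proved that the inclusion of an affine Hecke algebra in its Schwartz algebra is isocohomological. In particular, tempered modules have the same Ext groups over both algebras. We give a short proof for all root data and all positive parameters. The contraction at the heart of the argument is given by one formula, the integral of Whitney's forms over a cone. Semisimple and non-semisimple root data are treated by the same argument.

## 1. Introduction

Let $\mathcal H$ be the affine Hecke algebra of a based root datum $(X,R_0,Y,R_0^\vee,F_0)$ with positive parameters. Let $\mathcal S$ be its Schwartz algebra, and put $r=\operatorname{rk}X$. The definitions are recalled in §2.

**Theorem.**

**(a)** There is a resolution $0\to P_r\to\dots\to P_0\to\mathcal H\to0$ by finitely generated projective $\mathcal H$-bimodules such that
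$$\mathcal S\,\hat\otimes_{\mathcal H}\,P_*\,\hat\otimes_{\mathcal H}\,\mathcal S\longrightarrow\mathcal S$$
is a resolution by projective bornological $\mathcal S$-bimodules, with a continuous right $\mathcal S$-linear contraction. Thus $\mathcal H\to\mathcal S$ is isocohomological.

**(b)** For all bornological left $\mathcal S$-modules $U,V$, all bornological right $\mathcal S$-modules $V'$, and all $n\ge0$, the natural maps
$$\operatorname{Ext}^n_{\mathcal S}(U,V)\to\operatorname{Ext}^n_{\mathcal H}(U,V),\qquad \operatorname{Tor}_n^{\mathcal H}(V',U)\to\operatorname{Tor}_n^{\mathcal S}(V',U)$$
are isomorphisms.

**(c)** If $U$ is a finite-dimensional tempered module and $V$ is any abstract $\mathcal S$-module, then $\operatorname{Ext}^n_{\mathcal S}(U,V)\cong\operatorname{Ext}^n_{\mathcal H}(U,V)$ for the purely algebraic Ext groups.

**(d)** The categories of $\mathcal H$-modules, bornological $\mathcal H$-modules and bornological $\mathcal S$-modules all have cohomological dimension $r$.

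By the general equivalences of [M1, Theorem 35], being isocohomological is the same as inducing a fully faithful functor of bornological derived categories.

### Previous proofs

The comparison theorem is due to Opdam and Solleveld [OS1]. It followed Meyer's theorem for reductive $p$-adic groups [M2]. The proof in [OS1] has three stages.

1. A contraction of the chain complex of the apartment is constructed, with controlled supports and bounded coefficients. It is built by induction on the degree and extended by two translation recursions. Further inductions establish compatibility with the boundary and the bounds [OS1, §2.1].
2. The contraction is transported to a bimodule resolution of $\mathcal H$ and extended to the completion [OS1, §§2.2–2.3]. This resolution is projective when the root datum is semisimple.
3. The general case is reduced to the semisimple case by enlarging the root datum and descending through a crossed product in the derived category [OS1, §2.4].

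The later simplification of Meyer's theorem in [OS2] relies on the same contraction. Bestvina and Savin [BS, §2] gave a more geometric construction for stage 1. It uses successive radial projections with Lipschitz control, an inductive extension of homotopies over cells, and the Arzelà–Ascoli theorem. Dymara [Dy, §9] has a related inductive construction for Davis complexes. The simplest previous proof I know is that of [OS1], with [BS] substituted for stage 1.

### What is new

- **Stage 1 becomes one formula**, (3) below. The contraction identity is Stokes' theorem, and the support and size are read off the integrand. There is no induction, choice of fillings, or general position argument.
- **Stage 3 disappears.** We use an invariant barycentric triangulation of all of $X\otimes\mathbb R$, so stabilizers are finite and preserve orientations. This also removes the central characters, orientation characters and averaging over length-zero elements used in [OS1].
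- As a by-product, every $\mathcal H$-module has an explicit functorial projective resolution of length $r$. In [OS1, §2.2], such a construction was left open for modules on which the centre of the extended affine Weyl group does not act by a character.

I keep two ideas from stage 2, and prove what is needed of them. One is the twist $N_w\otimes N_w^{-1}$, which [OS1] credits to work of Opdam and Reeder based on Kato [Ka]. The other is the use of additivity of lengths to cancel $N_u^{-1}$ against $N_w$. Subdividing the central directions appears for buildings in [OS2]. The differential forms in §3 are Whitney's [Wh, Chapter IV].

No result of [OS1], [OS2], [M2] or [BS] is used. For (a)–(c), the only analytic fact about Hecke algebras that we quote is that multiplication in $\mathcal S$ is continuous, which the statement already presupposes.

## 2. Definitions and standard facts

### The Weyl group

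Let $W_0$ be the Weyl group of $R_0$. Give $E=X\otimes\mathbb R$ a $W_0$-invariant Euclidean norm. Then $W=X\rtimes W_0$ acts on $E$ by isometries, properly and cocompactly.

The *walls* are the hyperplanes $\langle x,\alpha^\vee\rangle=k$ with $\alpha\in R_0$ and $k\in\mathbb Z$. The *alcoves* are the components of their complement; they may be unbounded. Let $A$ be the fundamental alcove, so that $0\in\bar A$. Let $\ell(w)$ be the number of walls separating $A$ from $wA$.

The *simple reflections* are the reflections in the walls of $A$. They generate a Coxeter group $W_{\rm aff}$ with length function $\ell$, which acts simply transitively on the alcoves. We have $W=W_{\rm aff}\rtimes\Omega$, where $\Omega$ is the stabilizer of $A$. Multiplication by $\Omega$ on either side preserves $\ell$.

We use two textbook facts [Bo, Chapter IV §1 and Chapter V §3].

**(C1)** If $v\in W_{\rm aff}$ and $x,vx\in\bar A$, then $vx=x$, and $v$ is a product of simple reflections fixing $x$.

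**(C2)** Let $W_J$ be generated by a set $J$ of simple reflections. Every coset $wW_J$ contains an element $m$ with $\ell(mv)=\ell(m)+\ell(v)$ for all $v\in W_J$.

### The algebras

Fix $q(s)>0$ for each simple reflection $s$, with equal values on $W$-conjugate reflections. Put $\eta_s=q(s)^{1/2}-q(s)^{-1/2}\in\mathbb R$. The algebra $\mathcal H$ has a complex basis $(N_w)_{w\in W}$, with
$$N_uN_v=N_{uv}\quad\text{if }\ell(uv)=\ell(u)+\ell(v),\qquad\qquad N_s^2=1+\eta_sN_s .$$
Every $N_w$ is invertible.

Put $|w|=1+\|w(0)\|$. The Schwartz algebra $\mathcal S$ is the completion of $\mathcal H$ for the norms
$$p_k\Big(\sum_w h_wN_w\Big)=\sum_w|h_w|\,|w|^k\qquad(k\in\mathbb N).$$
It is a Fréchet algebra [Op, §6.2]. That is, for every $k$ there are $j$ and $C$ such that
$$p_k(hh')\le C\,p_j(h)\,p_j(h').\tag{1}$$
A finite-dimensional $\mathcal H$-module is *tempered* if the action extends continuously to $\mathcal S$.

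The usual definition of $\mathcal S$ uses supremum norms and the weight $1+\ell(w)+L(w(0))$, where $L$ is a seminorm with kernel $\mathbb RR_0$. It gives the same Fréchet space. Indeed, $\ell(w)-\sum_{\alpha>0}|\langle w(0),\alpha^\vee\rangle|$ is bounded, so the two weights are comparable, and $\sum_w|w|^{-r-1}<\infty$.

### Bornological conventions

We follow [M1]. Bornological modules are complete and unital, morphisms are bounded, and $\hat\otimes$ is the completed tensor product. A resolution must have a bounded linear contraction. The projective modules over an algebra $\mathcal B$ are the direct summands of the free modules $\mathcal B\,\hat\otimes\,Z$.

The algebra $\mathcal H$ has the fine bornology, for which every linear map out of it is bounded. Fréchet spaces such as $\mathcal S$ have the precompact bornology. For them, continuous linear maps are bounded, and $\hat\otimes$ is the completed projective tensor product. In particular, $\mathcal S\,\hat\otimes\,\mathcal S$ is the completion of $\mathcal H\otimes\mathcal H$ for the norms
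$$p_k\Big(\sum c_{w,w'}N_w\otimes N_{w'}\Big)=\sum|c_{w,w'}|\,|w|^k|w'|^k .$$

## 3. The contraction

Choose a finite $W_0$-stable set $\Psi\subset Y\setminus\{0\}$ that contains $R_0^\vee$ and spans $Y\otimes\mathbb R$. The hyperplanes $\langle x,y\rangle=k$, with $y\in\Psi$ and $k\in\mathbb Z$, cut $E$ into bounded convex cells. Let $\Sigma$ be the barycentric subdivision of this cell structure.

The group $W$ acts on $\Sigma$ with finite stabilizers and finitely many orbits. The origin is a vertex, and every closed alcove is a subcomplex. Order the vertices of each simplex by the dimensions of the cells whose barycentres they are. The action of $W$ preserves these orderings.

Let $(C_*,\partial)$ be the augmented real simplicial chain complex of $\Sigma$. The space $C_{-1}=\mathbb R$ is spanned by the empty simplex. The group $W$ permutes the basis of $C_*$ without signs, and commutes with $\partial$.

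**Lemma 1.** There are linear maps $\gamma:C_n\to C_{n+1}$, written $\gamma\sigma=\sum_\tau\gamma_{\sigma,\tau}\,\tau$, with $\partial\gamma+\gamma\partial=1$. For some constant $c$ and every simplex $\sigma=(v_0,\dots,v_n)$, they satisfy:

(i) if $\gamma_{\sigma,\tau}\neq0$, then $\tau$ is a face of a simplex whose relative interior meets $\operatorname{conv}(0,v_0,\dots,v_n)$;

(ii) $\sum_\tau|\gamma_{\sigma,\tau}|\le c^{n+1}\|v_0\|\cdots\|v_n\|$.

*Proof.* Let $M$ be the real vector space with a basis $(e_v)$ indexed by the vertices of $\Sigma$. Embed $C_n$ in $\bigwedge^{n+1}M$ by
$$(v_0,\dots,v_n)\mapsto e_{v_0}\wedge\dots\wedge e_{v_n}.$$
Then $\partial$ is the interior product with the linear form $\varepsilon$ given by $\varepsilon(e_v)=1$. The $\ell^1$-norm on $\bigwedge M$ satisfies $\|a\wedge b\|_1\le\|a\|_1\|b\|_1$.

Let $\lambda:E\to M$ be the barycentric coordinate map: it is affine on each simplex, and $\lambda(v)=e_v$. We have $\varepsilon(\lambda(x))=\|\lambda(x)\|_1=1$. Since there are finitely many simplices up to isometry, $\lambda$ is Lipschitz, say with constant $c$.

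For arbitrary points $x_0,\dots,x_n\in E$, put
$$x(t)=x_0+\sum_{i=1}^nt_i(x_i-x_0),\qquad f(t)=\lambda(x(t))$$
on $\Delta^n=\{t:t_i\ge0,\ \sum t_i\le1\}$. Let $f_1,\dots,f_n$ be the partial derivatives of $f$, and define
$$\Phi(x_0,\dots,x_n)=n!\int_{\Delta^n}f\wedge f_1\wedge\dots\wedge f_n\;dt .$$
For the empty tuple put $\Phi(\,)=1$.

The domain $\Delta^n$ splits into finitely many convex polytopes, such that $t\mapsto x(t)$ maps the interior of each into the relative interior of one simplex $\rho$. On such a piece, $f$ is affine and takes values in the span of the $e_v$ with $v\in\rho$. So the integrand there is a combination of $n$-faces of $\rho$. Hence $\Phi(x_0,\dots,x_n)$ lies in $C_n$, and involves only faces of simplices whose relative interior meets $\operatorname{conv}(x_0,\dots,x_n)$. Since $\Delta^n$ has volume $1/n!$,
$$\|\Phi(x_0,\dots,x_n)\|_1\le\prod_{i=1}^nc\,\|x_i-x_0\|.$$
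If $(x_0,\dots,x_n)$ is a simplex $\sigma$ of $\Sigma$, the integrand is the constant $e_{x_0}\wedge\dots\wedge e_{x_n}$. Thus $\Phi(\sigma)=\sigma$.

We claim that
$$\partial\,\Phi(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^i\,\Phi(x_0,\dots,\widehat{x_i},\dots,x_n).\tag{2}$$
For $n=0$ this says $\varepsilon(\lambda(x_0))=1$. For $n\geq1$, write $\Phi(x_0,\dots,x_n)=\int_{\Delta^n}f^*\beta_n$, where $\beta_n$ is the vector-valued $n$-form
$$(\beta_n)_y(\xi_1,\dots,\xi_n)=n!\;y\wedge\xi_1\wedge\dots\wedge\xi_n$$
on the affine hyperplane $\varepsilon(y)=1$. Tangent vectors to this hyperplane satisfy $\varepsilon(\xi_i)=0$, so
$$(\partial\circ\beta_n)(\xi_1,\dots,\xi_n)=n!\;\xi_1\wedge\dots\wedge\xi_n=(d\beta_{n-1})(\xi_1,\dots,\xi_n).$$
Apply Stokes' theorem on each piece of $\Delta^n$. The contributions of interior faces cancel because $f$ is continuous. The boundary of $\Delta^n$ gives the right side of (2).

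Now define
$$\boxed{\ \gamma(v_0,\dots,v_n)=\Phi(0,v_0,\dots,v_n).\ }\tag{3}$$
Equation (2) gives $\partial\gamma\sigma=\sigma-\gamma\partial\sigma$. Properties (i) and (ii) are the support and norm bounds for $\Phi$. ∎

## 4. The resolution

For $0\le n\le r$, choose a set $\mathcal F_n$ of representatives for the $W$-orbits of $n$-simplices, all contained in $\bar A$. These sets are finite. Moreover,
$$\text{every $n$-simplex in $\bar A$ has the form $\omega\sigma$, with $\omega\in\Omega$ and $\sigma\in\mathcal F_n$.}\tag{4}$$
Indeed, such a simplex is $v\omega\sigma$ with $v\in W_{\rm aff}$, and $v$ fixes $\omega\sigma$ by (C1).

For $\sigma\in\mathcal F_n$, let $W_\sigma$ be its stabilizer in $W$. Let $\mathcal H_\sigma$ be the span of the $N_v$ with $v\in W_\sigma$.

**Lemma 2.** The space $\mathcal H_\sigma$ is a finite-dimensional semisimple subalgebra of $\mathcal H$. Every coset $wW_\sigma$ contains an element $m$ such that $N_{mv}=N_mN_v$ for all $v\in W_\sigma$.

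*Proof.* The group $W_\sigma$ is the stabilizer of the barycentre $x$ of $\sigma$. Let $J$ be the set of simple reflections fixing $x$. If $v\omega x=x$ with $v\in W_{\rm aff}$ and $\omega\in\Omega$, then (C1) gives $\omega x=x$ and $v\in W_J$. Hence $W_\sigma=W_J(\Omega\cap W_\sigma)$, and the second assertion follows from (C2).

It also follows that $\mathcal H_\sigma$ is the algebra generated by the $N_s$ with $s\in J$ and the $N_\omega$ with $\omega\in\Omega\cap W_\sigma$. Consider its left regular representation in the basis $(N_v)$. Each $N_\omega$ acts by a permutation matrix. Each $N_s$ acts by a real symmetric matrix, with blocks $\left(\begin{smallmatrix}0&1\\1&\eta_s\end{smallmatrix}\right)$. So $\mathcal H_\sigma$ is isomorphic to a matrix algebra closed under adjoints, and is therefore semisimple. ∎

Define the bimodules
$$P_n=\bigoplus_{\sigma\in\mathcal F_n}\mathcal H\otimes_{\mathcal H_\sigma}\mathcal H\quad(0\le n\le r),\qquad P_{-1}=\mathcal H .$$

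**Projectivity.** Since $\mathcal H_\sigma$ is a product of full matrix algebras, there is an element $\sum a_i\otimes b_i\in\mathcal H_\sigma\otimes\mathcal H_\sigma$ with
$$\sum a_ib_i=1,\qquad \sum ha_i\otimes b_i=\sum a_i\otimes b_ih\quad(h\in\mathcal H_\sigma).$$
In matrix units, take the sum of the $e_{j1}\otimes e_{1j}$ over all factors. For a right module $Z'$ and a left module $Z$, the map
$$Z'\otimes_{\mathcal H_\sigma}Z\to Z'\otimes Z,\qquad z'\otimes z\mapsto\sum z'a_i\otimes b_iz\tag{5}$$
is a natural section of the quotient map. The same formula works for $\hat\otimes$. In particular, $P_n$ is a direct summand of $(\mathcal H\otimes\mathcal H)^{\mathcal F_n}$, so it is a finitely generated projective bimodule.

**A basis indexed by simplices.** For $\sigma\in\mathcal F_n$ and $w\in W$, put
$$[w\sigma]=N_w\otimes N_w^{-1}\in\mathcal H\otimes_{\mathcal H_\sigma}\mathcal H,\qquad\text{and}\qquad[\emptyset]=1\in P_{-1}.$$
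If $w=mv$ as in Lemma 2, then $N_w\otimes N_w^{-1}=N_m\otimes N_m^{-1}$. Thus $[w\sigma]$ depends only on the simplex $w\sigma$.

Lemma 2 also shows that $\mathcal H$ is a free right $\mathcal H_\sigma$-module on the $N_m$, with one $m$ for each coset. Hence the elements $[\tau]$, with $\tau$ running over all $n$-simplices, form a basis of $P_n$ as a right $\mathcal H$-module. In other words,
$$P_*=C_*\otimes_{\mathbb R}\mathcal H\quad\text{as right $\mathcal H$-modules.}$$
Extend $\partial$ and $\gamma$ to $P_*$ by right $\mathcal H$-linearity. Then $\partial^2=0$ and $\partial\gamma+\gamma\partial=1$.

**The boundary is left linear.** For every simplex $\rho\subset\bar A$ and every $w\in W$,
$$N_w[\rho]=[w\rho]N_w.\tag{6}$$
This is clear for $\rho=\emptyset$. Otherwise write $\rho=\omega\sigma$ by (4). Since $N_wN_\omega=N_{w\omega}$, both sides equal $N_{w\omega}\otimes N_\omega^{-1}$.

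The faces of $\sigma\in\mathcal F_n$ lie in $\bar A$. Therefore (6) gives
$$\partial(N_w[\sigma])=[\partial(w\sigma)]N_w=[w\,\partial\sigma]N_w=N_w[\partial\sigma].$$
It follows that
$$\partial(h[\sigma]h')=h[\partial\sigma]h'\qquad(h,h'\in\mathcal H,\ \sigma\in\mathcal F_n).\tag{7}$$
So $P_*$ is a projective bimodule resolution of $\mathcal H$, with right linear contraction $\gamma$.

## 5. Passing to the completion

The elements $[\tau]$ involve inverses $N_u^{-1}$, whose norms can grow exponentially. The next lemma shows that these inverses cancel.

**Lemma 3.** There is a constant $C$ with the following property. If $\sigma\in\mathcal F_n$, $w\in W$ and $\gamma_{w\sigma,\tau}\ne0$, then
$$[\tau]N_w=N_u[\rho]N_{u^{-1}w}$$
for some $\rho\in\mathcal F_{n+1}$ and $u\in W$ with $|u|\le C|w|$ and $|u^{-1}w|\le C|w|$.

*Proof.* By Lemma 1(i), some point $x\in\operatorname{conv}(\{0\}\cup w\sigma)$ lies in the relative interior of a simplex having $\tau$ as a face.

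Let $K$ be the intersection of all closed half-spaces that are bounded by a wall and contain $A\cup wA$. (If there are none, $K=E$.) It is convex and contains $0$ and $w\sigma$, so it contains $x$. It has nonempty interior and is cut out by walls, so it is a union of closed alcoves. Choose $u\in W$ with $x\in u\bar A\subset K$.

Since $u\bar A$ is a subcomplex, it contains $\tau$. By (4), after multiplying $u$ on the right by an element of $\Omega$, we have $\tau=u\rho$ with $\rho\in\mathcal F_{n+1}$.

Because $uA\subset K$, no wall separates $uA$ from both $A$ and $wA$. Counting separating walls gives $\ell(w)=\ell(u)+\ell(u^{-1}w)$. Thus $N_w=N_uN_{u^{-1}w}$, and (6) yields
$$[\tau]N_w=[u\rho]N_uN_{u^{-1}w}=N_u[\rho]N_{u^{-1}w}.$$

For the bounds, choose $D$ so that all the representative simplices lie in the ball of radius $D$ about $0$. Then $\|x\|\le\|w(0)\|+D$. Every point of $\tau$ is within $2D$ of $x$ and within $D$ of $u(0)$. Hence
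$$\|u(0)\|\le\|w(0)\|+4D,\qquad\|u^{-1}w(0)\|=\|w(0)-u(0)\|\le2\|w(0)\|+4D.\qquad∎$$

### Proof of (a)

Put $\widehat P_{-1}=\mathcal S$, and for $n\ge0$ put
$$\widehat P_n=\mathcal S\,\hat\otimes_{\mathcal H}\,P_n\,\hat\otimes_{\mathcal H}\,\mathcal S=\bigoplus_{\sigma\in\mathcal F_n}\mathcal S\,\hat\otimes_{\mathcal H_\sigma}\,\mathcal S .$$
By (5), $\widehat P_n$ is a direct summand of $(\mathcal S\,\hat\otimes\,\mathcal S)^{\mathcal F_n}$. So it is a projective bornological bimodule, and a Fréchet space in which $P_n$ is dense. Its topology is given by the quotient seminorms, again written $p_k$. These satisfy
$$p_k(h[\sigma]h')\le p_k(h)\,p_k(h')\qquad(\sigma\in\mathcal F_n).$$
The differential of $\widehat P_*$ is the continuous bimodule map given by (7).

It remains to extend $\gamma$ continuously. In degree $-1$ it is $h\mapsto[0]h$, where $0$ is the vertex at the origin, and this map is continuous.

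Let $n\ge0$ and $\sigma\in\mathcal F_n$. By (6) and Lemma 3,
$$\gamma\big(N_w[\sigma]N_{w'}\big)=\sum_\tau\gamma_{w\sigma,\tau}\,[\tau]N_wN_{w'}=\sum_\tau\gamma_{w\sigma,\tau}\,N_u[\rho]\,N_{u^{-1}w}N_{w'},$$
where $u$ and $\rho$ depend on $\tau$ and $w$. Given $k$, take $j$ as in (1). The bounds in Lemma 3 and Lemma 1(ii) give
$$p_k\Big(\gamma\big(N_w[\sigma]N_{w'}\big)\Big)\le C_1\sum_\tau|\gamma_{w\sigma,\tau}|\;|u|^k\,|u^{-1}w|^j\,|w'|^j\le C_2\,|w|^{n+1+k+j}\,|w'|^j,$$
with constants independent of $w$ and $w'$.

By the triangle inequality, the composite
$$(\mathcal H\otimes\mathcal H)^{\mathcal F_n}\longrightarrow P_n\xrightarrow{\ \gamma\ }\widehat P_{n+1}$$
is therefore bounded from $p_{n+1+k+j}$ to $p_k$. It extends continuously to $(\mathcal S\,\hat\otimes\,\mathcal S)^{\mathcal F_n}$. Composing with the section (5) gives a continuous extension $\gamma:\widehat P_n\to\widehat P_{n+1}$.

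By density, this extension is right $\mathcal S$-linear and satisfies $\partial\gamma+\gamma\partial=1$. ∎

## 6. Ext, Tor and dimension

### Proof of (b)

The contractions of $P_*$ and $\widehat P_*$ are bounded and right linear. They therefore induce bounded contractions of $P_*\,\hat\otimes_{\mathcal H}\,U$ and $\widehat P_*\,\hat\otimes_{\mathcal S}\,U$. These are resolutions of $U$, with terms
$$\bigoplus_{\sigma\in\mathcal F_n}\mathcal H\,\hat\otimes_{\mathcal H_\sigma}\,U\qquad\text{and}\qquad\bigoplus_{\sigma\in\mathcal F_n}\mathcal S\,\hat\otimes_{\mathcal H_\sigma}\,U.\tag{8}$$
By (5), the terms are projective over $\mathcal H$ and $\mathcal S$ respectively. The inclusion $P_*\to\widehat P_*$ induces a chain map between the two resolutions that lifts the identity of $U$.

Apply $\operatorname{Hom}_{\mathcal H}(-,V)$ to the first resolution and $\operatorname{Hom}_{\mathcal S}(-,V)$ to the second. In degree $n$, both give $\bigoplus_\sigma\operatorname{Hom}_{\mathcal H_\sigma}(U,V)$, and the induced chain map is the identity.

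Likewise, $V'\,\hat\otimes_{\mathcal H}-$ and $V'\,\hat\otimes_{\mathcal S}-$ both give $\bigoplus_\sigma V'\,\hat\otimes_{\mathcal H_\sigma}\,U$. So both comparison maps come from isomorphisms of complexes. ∎

### Proof of (c)

If $U$ is finite-dimensional, then $\mathcal S\,\hat\otimes\,U=\mathcal S\otimes U$, and likewise for $\mathcal H$. By (5), the tensor products in (8) are then algebraic. So (8) gives projective resolutions in the categories of abstract modules. The proof of (b) now applies with algebraic Hom and arbitrary $V$. ∎

### Proof of (d)

The first resolution in (8) exists for every abstract or bornological $\mathcal H$-module. The second exists for every bornological $\mathcal S$-module. Hence all three dimensions are at most $r$.

For the lower bound we use the same example as [OS1], which needs two standard facts.

- The algebra $\mathcal H$ is free of finite rank over its Bernstein subalgebra $\mathcal A\cong\mathbb C[X]$ [Lu, §3].
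- The module $I=\mathcal H\otimes_{\mathcal A}\mathbb C$, induced from the trivial character of $X$, is tempered [Op, Propositions 4.19 and 4.20].

Frobenius reciprocity and the Koszul resolution for $X\cong\mathbb Z^r$ give
$$\operatorname{Ext}^r_{\mathcal H}(I,I)\cong\operatorname{Ext}^r_{\mathcal A}(\mathbb C,I)\cong I_X,$$
the space of coinvariants. The finite-dimensional module $I$ contains the $X$-invariant vector $1\otimes1$. So its generalized weight space for the trivial character is a nonzero direct summand over $X$, and $I_X\ne0$.

Since $I$ is finite-dimensional, the complex $\bigoplus_\sigma\operatorname{Hom}_{\mathcal H_\sigma}(I,I)$ computes $\operatorname{Ext}^*(I,I)$ in all three categories. Each therefore has dimension $r$. ∎

### Remark

We needed only the polynomial bound in Lemma 1(ii). Formula (3) also has the equivariance and the uniformly bounded coefficients obtained in [OS1] and [BS], although its coefficients are real rather than integral.

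It is $W_0$-equivariant because $\lambda$ is equivariant and $W_0$ fixes $0$. The coefficient $\gamma_{\sigma,\tau}$ vanishes if $0,v_0,\dots,v_n$ are affinely dependent. Otherwise it is the integral, over their convex hull, of a form of norm at most $(n+1)!\,c^{n+1}$. This form is supported on the simplices containing $\tau$, whose union has diameter at most $4D$. Hence $|\gamma_{\sigma,\tau}|\le(n+1)!\,(4cD)^{n+1}$.

## References

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.

[BS] M. Bestvina and G. Savin, *Bounded contractions for affine buildings*, Proc. Amer. Math. Soc. 148 (2020), 875–883; arXiv:1708.03707.

[Dy] J. Dymara, *Thin buildings*, Geom. Topol. 10 (2006), 667–694; arXiv:math/0601005.

[Ka] S.-I. Kato, *Duality for representations of a Hecke algebra*, Proc. Amer. Math. Soc. 119 (1993), 941–946.

[Lu] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989), 599–635.

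[M1] R. Meyer, *Embeddings of derived categories of bornological modules*, arXiv:math/0410596.

[M2] R. Meyer, *Homological algebra for Schwartz algebras of reductive $p$-adic groups*, in *Noncommutative Geometry and Number Theory*, Aspects Math. E37, Vieweg, 2006, 263–300.

[Op] E. Opdam, *On the spectral decomposition of affine Hecke algebras*, J. Inst. Math. Jussieu 3 (2004), 531–648.

[OS1] E. Opdam and M. Solleveld, *Homological algebra for affine Hecke algebras*, Adv. Math. 220 (2009), 1549–1601; arXiv:0708.1372. Section numbers refer to the version of August 2007.

[OS2] E. Opdam and M. Solleveld, *Resolutions of tempered representations of reductive $p$-adic groups*, J. Funct. Anal. 265 (2013), 108–134; arXiv:1203.1237.

[Wh] H. Whitney, *Geometric Integration Theory*, Princeton University Press, 1957.
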